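\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=.85in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Traces between two Lipschitz graphs]{Traces of All Orders for Homogeneous Sobolev Spaces between Two Lipschitz Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the trace space of $\dot W^{m,p}(\Omega)$, for every $m\ge1$ and every $1\le p\le\infty$, when $\Omega$ is the region between two Lipschitz graphs. The graphs may touch or drift apart. This settles three cases left open by Leoni and Tice: higher-order lifting in curved strips, $p=1$ in curved strips, and $p=1$ with $m\ge2$. For $p>1$ the trace has a bounded linear right inverse. For $p=1$ and $m\ge2$ the answer involves the set where the graphs satisfy a Dini flatness condition. Off this set the trace of order $m-1$ is determined by the traces of lower order, and a bounded linear right inverse exists if and only if the set is null. Both alternatives occur, so Peetre's nonexistence theorem does not extend to higher order on Lipschitz boundaries. We end with an application to higher-order quasilinear Dirichlet problems.
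\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $N=n+1\ge2$, let $\eta^\pm:\R^n\to\R$ be Lipschitz, and consider
\begin{equation}\label{omega}
\Omega=\{(x,y)\in\R^n\times\R \mid \eta^-(x)<y<\eta^+(x)\}.
\end{equation}
We write $w=\eta^+-\eta^-$ for the width and $G=\{w>0\}$ for the base, and we assume only that $G\neq\varnothing$. The space $\dot W^{m,p}(\Omega)$ consists of the $u\in L^1_{\rm loc}(\Omega)$ with $\nabla^mu\in L^p(\Omega)$. To pose a Dirichlet problem in this space one must know which boundary values are attained. Since $\Omega$ is in general not an extension domain, this cannot be read off from the trace theory of $\R^N$.

Strichartz \cite{Str} answered the question for $\dot W^{1,2}$ in a flat planar strip. Leoni and Tice \cite{LT} introduced screened fractional seminorms and, for $G=\R^n$, answered it in the following cases: $m=1$ and $1<p<\infty$ for general graphs; $m\ge2$ and $1<p<\infty$ for flat strips; and $m=p=1$ for flat strips. They left three problems open.
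\begin{enumerate}
\item[(A)] Prove a lifting theorem for $m\ge2$ and $p>1$ when the graphs are not flat. This was open even for smooth graphs, because flattening produces lower-order derivatives that need not lie in $L^p$ \cite[Remark 5.5]{LT}.
\item[(B)] Find the trace space of $\dot W^{1,1}(\Omega)$ when the graphs are not flat.
\item[(C)] Find the trace space of $\dot W^{2,1}(\Omega)$, even in a flat strip.
\end{enumerate}
We solve all three, and we treat their common generalization, in which $m$, $p$, and the graphs are arbitrary.

Several other results are close to ours. First-order spaces between two Lipschitz graphs were studied earlier by Maz'ya, Netrusov, and Poborchi \cite{MNP} and, with weights, by Tyulenev \cite{Ty1}; we claim no novelty for $m=1$ and $p>1$. After \cite{LT}, Stevenson and Tice \cite{ST} described the screened spaces by interpolation, and Sereesuchart \cite{Se} treated fractional orders below one. For $m\ge2$ and $1<p<\infty$, traces on Ahlfors regular sets and on the boundaries of bounded Lipschitz domains are described by Whitney arrays, as in Jonsson and Wallin \cite{JW} and Maz'ya, Mitrea, and Shaposhnikova \cite{MMS}. For $m\ge2$ and $p=1$ the half-space theorem goes back to Uspenski\u{\i} \cite{Us}; see also Mironescu and Russ \cite{MR} and Leoni and Spector \cite{LS}. We know of no earlier description of the full trace of $W^{m,1}$, $m\ge2$, on a general Lipschitz graph, even locally. This case is the main contribution of the paper.

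\subsection{Main results and discussion}

Fix $L>0$ that bounds the sum of the Lipschitz constants of $\eta^-$ and $\eta^+$, fix $0<a\le 1/(2L)$, and set $\sigma=aw$. Constants $C$ depend only on $a,L,m,N,p$.

A \emph{datum} is a function $f=(f_0,\dots,f_{m-1})\in L^1_{\rm loc}(G;\R^m)$. The trace of $u\in\dot W^{m,p}(\Omega)$ is the pair of data
\[
\Tr_m u=(f^-,f^+),\qquad f_k^\pm(x)=\Tr(\partial_N^ku)(x,\eta^\pm(x)).
\]
For any pair of data $F=(f^-,f^+)$ we measure the mismatch between the two graphs by
\begin{equation}\label{jump}
\cJ_p(F)=\sum_{l=0}^{m-1}\big\|w^{\,l-m+1/p}q_l\big\|_{L^p(G)},\qquad
q_l=\sum_{k=0}^{m-1-l}\frac{(w/2)^k}{k!}\big((-1)^kf^+_{k+l}-f^-_{k+l}\big).
\end{equation}
For $g\in L^1_{\rm loc}(G)$ and $1<p<\infty$ we use the screened seminorm of \cite{LT},
\[
|g|_{\sigma,p}=\bigg(\int_G\int_{B(x,\sigma(x))}\frac{|g(z)-g(x)|^p}{|z-x|^{n+p-1}}\,dz\,dx\bigg)^{1/p},
\]
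and at the endpoints we set
\[
|g|_{\sigma,1}=\int_G\fint_{B(x,\sigma(x))}|g(z)-g(x)|\,dz\,dx,\qquad
|g|_{\sigma,\infty}=\esssup_{0<|z-x|<\sigma(x)}\frac{|g(z)-g(x)|}{|z-x|}.
\]
For every $p$ the trace seminorm has the form
\begin{equation}\label{full norm}
|F|_{m,p}=\cJ_p(F)+[f^-]_{\eta^-,p}+[f^+]_{\eta^+,p},
\end{equation}
where $[f]_{\eta,p}$ measures regularity along one graph $\eta\in\{\eta^-,\eta^+\}$.

Suppose first that $p>1$. A datum $f$ \emph{generates a Whitney array} on $\eta$ if there are $f_{(\alpha)}\in L^1_{\rm loc}(G)$, indexed by $\alpha\in\mathbb N_0^N$ with $|\alpha|\le m-1$, such that $f_{(ke_N)}=f_k$ and, in the sense of distributions,
\begin{equation}\label{array}
\partial_if_{(\alpha)}=f_{(\alpha+e_i)}+f_{(\alpha+e_N)}\,\partial_i\eta\qquad\text{for }|\alpha|\le m-2,\ 1\le i\le n.
\end{equation}
The array is unique, by induction on $\alpha_1+\dots+\alpha_n$. We set
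\[
[f]_{\eta,p}=\sum_{|\alpha|=m-1}|f_{(\alpha)}|_{\sigma,p}\qquad(1<p\le\infty),
\]
with the value $\infty$ if no array exists. For $m=2$ the functions in this sum are $f_1$ and the components of $\nabla f_0-f_1\nabla\eta$.

\begin{theorem}\label{thm p}
Let $\Omega$ be as in \eqref{omega}, $m\ge1$, and $1<p\le\infty$.
\begin{enumerate}
\item Every $u\in\dot W^{m,p}(\Omega)$ satisfies $|\Tr_mu|_{m,p}\le C\|\nabla^mu\|_{L^p(\Omega)}$.
\item If $|F|_{m,p}<\infty$, then there is $u\in\dot W^{m,p}(\Omega)\cap C^\infty(\Omega)$, depending linearly on $F$, such that $\Tr_mu=F$ and $\|\nabla^mu\|_{L^p(\Omega)}\le C|F|_{m,p}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $G=\R^n$ and $p<\infty$ the first item is essentially \cite[Theorems 5.1 and 5.6]{LT}. The second item solves problem (A). In a flat strip it also shows that, of the $m(m+1)/2$ compatibility conditions in \cite[Theorem 4.3]{LT}, only the $m$ without horizontal derivatives need to be assumed.
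\end{remark}

For $p=1$ we need a multiscale description. Write $\ell_Q$ and $d_Q$ for the side length and diameter of a half-open dyadic cube $Q\subset\R^n$, $\hat Q$ for its parent, and $3Q$ for its closed concentric triple. Let
\[
\cQ=\{Q\text{ dyadic}\mid 20\,d_Q\le\textstyle\inf_Q\sigma\}.
\]
The maximal cubes of $\cQ$ form a partition $\cW$ of $G$, and we put $\cQ'=\cQ\setminus\cW$. The cubes of $\cQ$ that contain $x\in G$ are denoted by $Q_0(x)\supset Q_1(x)\supset\cdots$.

Let $m\ge2$, let $\cP$ be the space of polynomials on $\R^N$ of degree at most $m-1$, and let $\eta\in\{\eta^-,\eta^+\}$. For a datum $f$, a cube $Q\in\cQ$, $P\in\cP$, and $\lambda\in\R$, define
\begin{equation}\label{Phi}
\begin{split}
E_Q(f,P)&=\sum_{k=0}^{m-2}\ell_Q^{\,k+1-m}\fint_{3Q}|f_k(x)-\partial_N^kP(x,\eta(x))|\,dx,\\
\Phi_Q(f,\lambda)&=\inf\{E_Q(f,P)\mid P\in\cP,\ \partial_N^{m-1}P=\lambda\}.
\end{split}
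\end{equation}
For $m=2$, $\ell_Q\Phi_Q(f,\lambda)$ is the mean distance on $3Q$ from $f_0-\lambda\eta$ to the affine functions. If $\eta$ is not affine, this depends on $\lambda$, and the central difficulty is to choose $\lambda$ on each cube.

Let $A_Q$ be the orthogonal projection of $L^2(3Q)$ onto the affine functions, extended to $L^1(3Q)$, and set
\[
\beta_Q=\frac1{\ell_Q}\fint_{3Q}|\eta-A_Q\eta|,\qquad
\gamma_Q(f)=\frac1{\ell_Q}\fint_{3Q}(f_{m-2}-A_Qf_{m-2})\sgn(\eta-A_Q\eta).
\]
The $\beta_Q$ are flatness numbers of the kind introduced by Dorronsoro \cite{Do} and Jones \cite{Jo}. We choose $\lambda$ by the linear recursion
\begin{equation}\label{recursion}
\lambda_R(f)=\fint_Rf_{m-1}\quad(R\in\cW),\qquad
\lambda_Q(f)=\frac{\lambda_{\hat Q}(f)+\gamma_Q(f)}{1+\beta_Q}\quad(Q\in\cQ').
\end{equation}
We then define the seminorm to be used in \eqref{full norm}, and the \emph{Dini set} of $\eta$, by
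\[
[f]_{\eta,1}=|f_{m-1}|_{\sigma,1}+\sum_{Q\in\cQ}|Q|\,\Phi_Q(f,\lambda_Q(f)),\qquad
D_\eta=\Big\{x\in G\ \Big|\ \sum_{j\ge0}\beta_{Q_j(x)}<\infty\Big\}.
\]
When $m=1$ we use the same formulas with $E_Q=\Phi_Q=\beta_Q=\gamma_Q=0$. Thus $[f]_{\eta,1}=|f_0|_{\sigma,1}$ and $D_\eta=G$ in that case. We call $F=(f^-,f^+)$ \emph{compatible} if, for both $(f,\eta)=(f^\pm,\eta^\pm)$,
\begin{equation}\label{compatible}
f_{m-1}(x)=\lim_{j\to\infty}\lambda_{Q_j(x)}(f)\qquad\text{for a.e. }x\in G\setminus D_\eta.
\end{equation}

\begin{theorem}\label{thm trace 1}
Let $\Omega$ be as in \eqref{omega} and $m\ge1$. If $u\in\dot W^{m,1}(\Omega)$, then $\Tr_mu$ is compatible and $|\Tr_mu|_{m,1}\le C\|\nabla^mu\|_{L^1(\Omega)}$.
\end{theorem}

These necessary conditions are also sufficient.

\begin{theorem}\label{thm lift 1}
Let $\Omega$ be as in \eqref{omega} and $m\ge1$. If $F$ is compatible and $|F|_{m,1}<\infty$, then there is $u\in\dot W^{m,1}(\Omega)\cap C^\infty(\Omega)$ such that $\Tr_mu=F$ and $\|\nabla^mu\|_{L^1(\Omega)}\le C|F|_{m,1}$.
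\end{theorem}

For $m=1$ this solves problem (B): a pair is a trace exactly when $f_0^+-f_0^-\in L^1(G)$ and $|f_0^\pm|_{\sigma,1}<\infty$. In a flat strip the recursion is trivial, and we obtain the following solution of problem (C). Here $\Delta_zg=g(\cdot+z)-g$.

\begin{corollary}\label{cor flat}
Let $\Omega=\R^n\times(0,b)$. A pair of data is the trace of a function in $\dot W^{m,1}(\Omega)$ if and only if
\[
\sum_{l=0}^{m-1}\frac{\|q_l\|_{L^1}}{b^{m-1-l}}
+\sum_\pm\bigg(\fint_{B(0,b)}\|\Delta_zf^\pm_{m-1}\|_{L^1}\,dz
+\sum_{k=0}^{m-2}\int_{B(0,b)}\frac{\|\Delta_z^{m-k}f_k^\pm\|_{L^1}}{|z|^{n+m-1-k}}\,dz\bigg)<\infty .
\]
This quantity is comparable to the infimum of $\|\nabla^mu\|_{L^1(\Omega)}$ over all liftings $u$, with constants depending only on $m$ and $N$.
\end{corollary}

On a flat boundary the trace of order $m-1$ can be changed by any integrable function without changing the lower traces. On a Lipschitz boundary this freedom survives only on the Dini set.

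\begin{corollary}\label{cor normal}
Let $m\ge2$. The pair $f^\pm=(0,\dots,0,h^\pm)$ is the trace of a function in $\dot W^{m,1}(\Omega)$ if and only if $h^\pm\in L^1(G)$ and $h^\pm=0$ a.e. in $G\setminus D_{\eta^\pm}$.
\end{corollary}

Examples in which a rough boundary forces a normal derivative to vanish were built for other Sobolev spaces by Filonov and by Costabel (see \cite{Co}); compare also the $W^{2,1}$ counterexample of Jerison and Kenig \cite[Theorem 1.2(b)]{JK}. Corollary \ref{cor normal} gives the exact criterion for this effect in $\dot W^{m,1}$. The same set decides whether the lifting can be linear.

\begin{theorem}\label{thm linear}
The map $\Tr_m$, from $\dot W^{m,1}(\Omega)$ onto its range equipped with $|\cdot|_{m,1}$, has a bounded linear right inverse if and only if $m\ge2$ and $|D_{\eta^-}|=|D_{\eta^+}|=0$. There is a bounded Lipschitz function $\zeta$ such that this condition holds for $\eta^-=\varepsilon\zeta$ and $\eta^+=1+\varepsilon\zeta$, for all $\varepsilon>0$ and $m\ge2$.
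\end{theorem}

\begin{remark}
For $m=1$ the negative statement is a version of Peetre's theorem \cite{Pe}. It shows that the linearity claim in Theorem 1.7 of the 2018 arXiv version of \cite{LT} must be dropped; the existence claim there is unaffected. For $m=1$, linear liftings are known to exist on fractal boundaries \cite{Ma,KW}; see also \cite{Ty2} for weighted spaces. For $m\ge2$, Theorem \ref{thm linear} produces them on arbitrarily small Lipschitz perturbations of a flat strip.
\end{remark}

Our liftings glue polynomials in the manner of Whitney \cite{Wh}, directly in $\Omega$, so that no flattening is needed. The new ingredient is the recursion \eqref{recursion}. It looks only at a cube and its ancestors, yet it is as good, up to a constant, as any other choice of $\lambda$ (Lemma \ref{lem comparison}). It was suggested by the online algorithms for convex body chasing of Friedman and Linial \cite{FL}, although we use no result from that theory.

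\subsection{Plan of paper}

Section \ref{sec prelim} collects facts about cubes and polynomials. Section \ref{sec sequences} studies sequences indexed by $\cQ$, including \eqref{recursion}. The results for general graphs are proved in Section \ref{sec general}, and Corollary \ref{cor flat} is derived in Section \ref{sec flat}. Section \ref{sec applications} treats a Dirichlet problem.

\section{Preliminaries}\label{sec prelim}

\subsection{Notational conventions}

\emph{Constants:} $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\emph{Sets:} $|S|$ is the Lebesgue measure of $S$, $x_Q$ is the center of $Q$, and $\Omega_S=\Omega\cap(S\times\R)$ for $S\subset\R^n$.

\emph{Neighbors:} For $Q,Q'\in\cQ$ we write $Q\sim Q'$ if their closures meet and $1/2\le\ell_Q/\ell_{Q'}\le2$. In particular $Q\sim Q$, and $Q\sim\hat Q$ for $Q\in\cQ'$. Each cube has a bounded number of neighbors. If $Q\sim Q'$, then the smaller cube lies in $3Q\cap3Q'$.

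\emph{Signs:} A statement about $\eta$ and $f$ applies to either graph. When both graphs are involved we attach $\pm$ to the objects defined from $\eta^\pm$.

\subsection{Screened cubes}

The function $\sigma$ is $\frac12$-Lipschitz on $\R^n$. Dyadic subcubes of members of $\cQ$ belong to $\cQ$. Each $x\in G$ lies in some $Q\in\cQ$, and all such cubes have $d_Q\le\sigma(x)/20$. This justifies the definitions of $\cW$ and $Q_j(x)$.

\begin{lemma}\label{lem cubes}
The following hold.
\begin{enumerate}
\item If $Q\in\cQ$, then $\sigma\ge19d_Q$ on $3Q$. If $R\in\cW$, then $\sigma\le42d_R$ on $3R$.
\item If the closures of $R,R'\in\cW$ meet, then $R\sim R'$.
\item For $R\in\cW$ let $B_R=B(x_R,\frac32\sigma(x_R))$. Then $\sigma\asymp\ell_R$ on $B_R$, and $3R\subset B(x,\sigma(x))\subset B_R$ for $x\in R$. The balls $B_R$ have bounded overlap.
\end{enumerate}
\end{lemma}

\begin{proof}
Points of $3Q$ are within distance $d_Q$ of $Q$, which gives the lower bound. If $R\in\cW$, then $\sigma<40d_R$ at some point of $\hat R\subset3R$, which gives the upper bound. Item (2) follows because $42/19<4$.

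On $B_R$ we have $\frac14\le\sigma/\sigma(x_R)\le\frac74$. For $x\in R$ we have $3d_R<\sigma(x)$ and $|x-x_R|+\sigma(x)\le\sigma(x_R)+d_R$, and the inclusions follow. Finally, the cubes $R$ with $z\in B_R$ are disjoint, satisfy $\ell_R\asymp\sigma(z)$, and lie in $B(z,C\sigma(z))$, so their number is bounded.
\end{proof}

\subsection{Polynomials on a Lipschitz graph}

For $P\in\cP$ and $Q\in\cQ$ set
\[
\|P\|_Q=\sum_{|\alpha|\le m-1}\ell_Q^{\,|\alpha|+1-m}\,|\partial^\alpha P(x_Q,\eta(x_Q))|.
\]
By scaling and the equivalence of norms on $\cP$, moving the base point by a distance $\lesssim\ell_Q$ changes this norm by a bounded factor. For the same reason,
\begin{equation}\label{norm equivalence}
\|P\|_Q\asymp\ell_Q^{\,1-m}\fint_U|P|
\end{equation}
whenever $U\subset\R^N$ contains a ball of radius $\asymp\ell_Q$ and lies within distance $\lesssim\ell_Q$ of the base point.

\begin{lemma}\label{lem poly}
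Let $f$ be a datum and $Q\in\cQ$.
\begin{enumerate}
\item If $Q'\sim Q$ and $P,P'\in\cP$, then
$\|P-P'\|_Q\lesssim E_Q(f,P)+E_{Q'}(f,P')+|\partial_N^{m-1}(P-P')|$.
\item There is $P_Q(f,\lambda)\in\cP$, linear in $(f,\lambda)$, such that $\partial_N^{m-1}P_Q(f,\lambda)=\lambda$ and $E_Q(f,P_Q(f,\lambda))\lesssim\Phi_Q(f,\lambda)$.
\item We have $\beta_Q\lesssim1$, and for $\lambda,\lambda'\in\R$,
\begin{align}
|\Phi_Q(f,\lambda)-\Phi_Q(f,\lambda')|&\lesssim\beta_Q|\lambda-\lambda'|,\label{Phi upper}\\
|\gamma_Q(f)-\beta_Q\lambda|&\lesssim\Phi_Q(f,\lambda).\label{Phi lower}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
All claims are trivial for $m=1$, so let $m\ge2$.

For (1), let $S$ be the smaller of $Q$ and $Q'$. If $x\in S$ and $|y-\eta(x_Q)|\le\ell_Q$, then Taylor expansion in $y$ about $\eta(x)$ gives
\[
|(P-P')(x,y)|\lesssim\sum_{k=0}^{m-1}\ell_Q^k\,|\partial_N^k(P-P')(x,\eta(x))|.
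\]
Add and subtract $f_k(x)$ in the terms with $k\le m-2$, average over these $(x,y)$, and use \eqref{norm equivalence}.

For (2), give $L^1(3Q;\R^{m-1})$ the norm $\sum_k\ell_Q^{\,k+1-m}\fint_{3Q}|g_k|$. Let $JP=(\partial_N^kP(\cdot,\eta(\cdot)))_{k\le m-2}$ and $\cP_*=\{P\in\cP\mid\partial_N^{m-1}P=0\}$. By (1), $J$ is injective on $\cP_*$. By Auerbach's lemma there is a linear projection $\Pi$ onto $J\cP_*$ of norm at most $\dim\cP$, and so $\|g-\Pi g\|\lesssim\dist(g,J\cP_*)$. With $Y=y^{m-1}/(m-1)!$ we may take
\[
P_Q(f,\lambda)=\lambda Y+(J|_{\cP_*})^{-1}\Pi\big((f_k)_{k\le m-2}-\lambda JY\big).
\]

For (3), note that $A_Q$ fixes constants and is bounded on $L^1(3Q)$ and $L^\infty(3Q)$, with norms depending only on $n$. Hence $|\eta-A_Q\eta|\lesssim\ell_Q$ on $3Q$, and $\beta_Q\lesssim1$. The polynomial $P^\circ=(y-A_Q\eta(x))^{m-1}/(m-1)!$ has $\partial_N^{m-1}P^\circ=1$ and
\[
E_Q(0,P^\circ)\le\sum_{k=0}^{m-2}\fint_{3Q}\Big(\frac{|\eta-A_Q\eta|}{\ell_Q}\Big)^{m-1-k}\lesssim\beta_Q .
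\]
Adding multiples of $P^\circ$ to the competitors in \eqref{Phi} proves \eqref{Phi upper}. If $\partial_N^{m-1}P=\lambda$, then $\partial_N^{m-2}P(x,\eta(x))-\lambda\eta(x)$ is affine in $x$. Therefore, with $g=f_{m-2}-\partial_N^{m-2}P(\cdot,\eta(\cdot))$,
\[
|\gamma_Q(f)-\beta_Q\lambda|=\frac1{\ell_Q}\bigg|\fint_{3Q}(g-A_Qg)\sgn(\eta-A_Q\eta)\bigg|\lesssim\frac1{\ell_Q}\fint_{3Q}|g|\le E_Q(f,P),
\]
and \eqref{Phi lower} follows.
\end{proof}

\section{Sequences on screened cubes}\label{sec sequences}

\subsection{Definitions and basic properties}

A \emph{sequence} is a real family $\lambda=(\lambda_Q)_{Q\in\cQ}$. Its variation is
\[
V(\lambda)=\sum_{Q\in\cQ'}|Q|\,|\lambda_Q-\lambda_{\hat Q}|.
\]
For a nonnegative sequence $c$, Tonelli's theorem gives
\begin{equation}\label{tonelli}
\sum_{Q\in\cQ}|Q|\,c_Q=\int_G\sum_{j\ge0}c_{Q_j(x)}\,dx .
\end{equation}
Hence, if $V(\lambda)<\infty$, then $\lambda_\infty(x):=\lim_j\lambda_{Q_j(x)}$ exists a.e., and for each $R\in\cW$,
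\begin{equation}\label{limit}
\int_R|\lambda_\infty-\lambda_R|\le\sum_{Q\subsetneq R}|Q|\,|\lambda_Q-\lambda_{\hat Q}| .
\end{equation}
The variation also controls differences between neighbors. A similar reduction to a spanning tree appears in \cite{KW}.

\begin{lemma}\label{lem neighbors}
For every sequence $\lambda$,
\[
\sum_{Q\sim Q'}|Q|\,|\lambda_Q-\lambda_{Q'}|\lesssim V(\lambda)+\sum_{\substack{R,R'\in\cW\\R\sim R'}}|R|\,|\lambda_R-\lambda_{R'}|.
\]
\end{lemma}

\begin{proof}
Say that $S\in\cQ$ \emph{separates} a pair $Q\sim Q'$ if it contains exactly one of the two cubes. Suppose it contains $Q$. Then either $Q'$ is disjoint from $S$, or $Q'\supsetneq S$, which forces $S=Q$. In both cases the closure of $Q$ meets $\partial S$. The dyadic subcubes of $S$ of side $2^{-j}\ell_S$ with this property have total measure at most $2n2^{-j}|S|$. Thus the sum of $|Q|$ over all pairs separated by $S$ is $\lesssim|S|$.

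If $R,R'\in\cW$ contain $Q$ and $Q'$, then telescoping along the two chains of ancestors gives
\[
|\lambda_Q-\lambda_{Q'}|\le|\lambda_R-\lambda_{R'}|+\sum_{S\in\cQ'\text{ separating }Q,Q'}|\lambda_S-\lambda_{\hat S}|.
\]
When $R\ne R'$, the cube $R$ separates the pair, and $R\sim R'$ by Lemma \ref{lem cubes}. Multiply by $|Q|$, sum over all pairs, and exchange the order of summation.
\end{proof}

\subsection{The recursion}

The next lemma is the key to the case $p=1$.

\begin{lemma}\label{lem comparison}
Let $f$ be a datum and let $\lambda_Q=\lambda_Q(f)$ be given by \eqref{recursion}.
\begin{enumerate}
\item We have $V(\lambda)\lesssim\sum_Q|Q|\,\Phi_Q(f,\lambda_Q)$.
\item Suppose that $\mu$ is a sequence with
\[
M:=\sum_{R\in\cW}|R|\,|\mu_R-\lambda_R|+V(\mu)+\sum_{Q\in\cQ}|Q|\,\Phi_Q(f,\mu_Q)<\infty.
\]
Then $\sum_Q|Q|\,\Phi_Q(f,\lambda_Q)\lesssim M$, and $\lambda_\infty=\mu_\infty$ a.e. in $G\setminus D_\eta$.
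\end{enumerate}
\end{lemma}

\begin{proof}
The recursion says that $\lambda_Q-\lambda_{\hat Q}=\gamma_Q(f)-\beta_Q\lambda_Q$ for $Q\in\cQ'$. So (1) follows from \eqref{Phi lower}.

For (2), let $e=\lambda-\mu$. For $Q\in\cQ'$ we have
\[
(1+\beta_Q)e_Q=e_{\hat Q}+(\mu_{\hat Q}-\mu_Q)+(\gamma_Q(f)-\beta_Q\mu_Q),
\]
and so, by \eqref{Phi lower},
\[
\beta_Q|e_Q|\le|e_{\hat Q}|-|e_Q|+|\mu_Q-\mu_{\hat Q}|+C\Phi_Q(f,\mu_Q).
\]
Sum this over $Q=Q_1(x),\dots,Q_j(x)$. The first two terms on the right telescope to at most $|e_{Q_0(x)}|$. We let $j\to\infty$, integrate in $x$, and use \eqref{tonelli} and $\beta_{Q_0(x)}\lesssim1$ to obtain
\begin{equation}\label{weighted error}
\sum_{Q\in\cQ}|Q|\,\beta_Q|e_Q|\lesssim M .
\end{equation}
Together with \eqref{Phi upper} this gives the stated bound. By (1), $V(\lambda)<\infty$, so $e_\infty$ exists a.e. By \eqref{weighted error} and \eqref{tonelli}, $\sum_j\beta_{Q_j(x)}|e_{Q_j(x)}|<\infty$ a.e. This forces $e_\infty(x)=0$ for a.e. $x\notin D_\eta$.
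\end{proof}

\subsection{The Dini set}

On $D_\eta$ the limit of a sequence can be prescribed freely. The proof is a damped version of Gagliardo's nonlinear lifting of $L^1$ \cite{Ga}.

\begin{lemma}\label{lem correction}
Let $g\in L^1(G)$ vanish a.e. off $D_\eta$. There is a sequence $\nu$, vanishing on $\cW$, such that $\nu_\infty=g$ a.e. and
\[
\|\nu\|_*:=V(\nu)+\sum_{Q\in\cQ}|Q|\,\beta_Q|\nu_Q|\lesssim\|g\|_{L^1(G)} .
\]
\end{lemma}

\begin{proof}
We say that the cubes $Q_j(x)$ have generation $j$. For $j\ge1$ define $\nu^j$ as follows: $\nu^j_Q=0$ in generations below $j$, $\nu_Q^j=\fint_Qg$ in generation $j$, and $\nu^j_Q=\nu^j_{\hat Q}/(1+\beta_Q)$ in later generations. In the later generations,
\[
|\nu^j_Q-\nu^j_{\hat Q}|=\beta_Q|\nu^j_Q|=|\nu^j_{\hat Q}|-|\nu^j_Q|.
\]
Telescoping and using \eqref{tonelli} and $\beta_Q\lesssim1$, we get $\|\nu^j\|_*\lesssim\|g\|_{L^1}$ uniformly in $j$. Moreover,
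\[
\nu^j_\infty(x)=\pi_j(x)\fint_{Q_j(x)}g,\qquad \pi_j(x)=\prod_{i>j}(1+\beta_{Q_i(x)})^{-1}\in[0,1].
\]
Here $\pi_j=0$ off $D_\eta$ and $\pi_j\to1$ on $D_\eta$. The dyadic averages of $g$ converge to $g$ in $L^1(G)$, so $\nu^j_\infty\to g$ in $L^1(G)$.

Choose $j$ with $\|g-\nu^j_\infty\|_{L^1}\le\frac12\|g\|_{L^1}$. The remainder $g-\nu_\infty^j$ again vanishes off $D_\eta$, so the construction can be applied to it and repeated indefinitely. The resulting sequences have geometrically decaying bounds for $\|\cdot\|_*$. Their sum $\nu$ therefore converges on each cube and has $\|\nu\|_*\lesssim\|g\|_{L^1}$. Applying \eqref{limit} to the tails of the sum gives $\nu_\infty=g$.
\end{proof}

If $\nabla\eta$ is H\"older continuous, then $D_\eta=G$. The opposite extreme also occurs.

\begin{proposition}\label{prop example}
Let $m\ge2$. There is a bounded $1$-Lipschitz function $\zeta:\R^n\to\R$ such that $|D_\eta|=0$ whenever $\eta=\varepsilon\zeta+c$ with $\varepsilon>0$ and $c\in\R$.
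\end{proposition}

\begin{proof}
Let $\rho_j=2^{-j^2}$, and let $r_j:\R\to\{\pm1\}$ be the $\rho_j$-periodic function equal to $1$ on $[0,\rho_j/2)$ and to $-1$ on $[\rho_j/2,\rho_j)$. Define $1$-periodic functions by
\[
g_0=0,\qquad c_j=\frac{1-g_{j-1}^2}{4j},\qquad g_j=g_{j-1}+c_jr_j\qquad(j\ge1).
\]
By induction $|g_j|<1$, and $g_{j-1}$ and $c_j$ are constant on dyadic intervals of length $\rho_j$. We compute
\[
\log\frac{1-g_j^2}{1-g_{j-1}^2}=\log\Big(1-\frac{g_{j-1}r_j}{2j}-\frac{1-g_{j-1}^2}{16j^2}\Big)=-\frac{g_{j-1}r_j}{2j}+O(j^{-2}).
\]
The partial sums of $\sum_jg_{j-1}r_j/j$ form an $L^2$-bounded martingale on $[0,1)$, so they converge a.e. Hence $1-g_j^2$ has a positive limit a.e., and $\sum_jc_j=\infty$ a.e.

Set $\zeta_j(x)=\int_0^{x_1}g_j$. Then $\zeta_j(x)-\zeta_{j-1}(x)=c_j(x_1)\dist(x_1,\rho_j\mathbb Z)$. So $\zeta_j$ converges to a bounded $1$-Lipschitz function $\zeta$, and $|\zeta-\zeta_j|\le4^{-j}\rho_j$. On the dyadic cube $Q\ni x$ of side $\rho_j$, the function $\zeta_{j-1}$ is affine and $\zeta_j-\zeta_{j-1}$ is a tent of slope $c_j(x_1)$. Therefore every affine function $A$ satisfies
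\[
\frac1{\rho_j}\fint_Q|\zeta-A|\ge\kappa_0\,c_j(x_1)-4^{-j}
\]
with an absolute constant $\kappa_0>0$. Thus $\beta_Q\ge3^{-n}\varepsilon(\kappa_0c_j(x_1)-4^{-j})$, and the sum over $j$ diverges for a.e. $x$.
\end{proof}

\section{Traces in general strip-like domains}\label{sec general}

\subsection{Trace estimates for all $p$}

We use Gagliardo's theorem \cite{Ga} in the following form, which is obtained by scaling and Poincar\'e's inequality (see \cite{Le} for this and for the other standard facts used below). Let $B\subset\R^n$ be a ball of radius $r$, let $Z=B\times(0,r)$, and let $v\in L^1_{\rm loc}(Z)$ have $\nabla v\in L^p(Z)$. Then $v\in W^{1,p}(Z)$, and its trace $g\in L^p(B)$ on either base satisfies
\begin{equation}\label{gagliardo}
\begin{aligned}
\int_B\int_B\frac{|g(z)-g(x)|^p}{|z-x|^{n+p-1}}\,dz\,dx&\lesssim\int_Z|\nabla v|^p&&\text{if }1<p<\infty,\\
r^{-n}\int_B\int_B|g(z)-g(x)|\,dz\,dx&\lesssim\int_Z|\nabla v|&&\text{if }p=1.
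\end{aligned}
\end{equation}
If $p=\infty$, then $g$ is Lipschitz with constant at most $\|\nabla v\|_{L^\infty}$.

Take $B=B_R$ with $R\in\cW$. By Lemma \ref{lem cubes}, the map $(x,s)\mapsto(x,\eta^-(x)+sw(x)/r)$ is bi-Lipschitz from $Z$ onto $\Omega_{B_R}$, with constants $\lesssim1$. Applying the above to one derivative at a time, we see that each $u\in\dot W^{m,p}(\Omega)$ lies in $W^{m,p}(\Omega_{B_R})$. So for $|\alpha|\le m-1$ the traces $f^\pm_{(\alpha)}\in L^p_{\rm loc}(G)$ of $\partial^\alpha u$ are well defined. They are the limits of $\partial^\alpha u$ along a.e. vertical segment.

To a pair of data $F$ we associate the vertical Taylor polynomials
\[
T^\pm(x,y)=\sum_{k=0}^{m-1}\frac{f_k^\pm(x)}{k!}(y-\eta^\pm(x))^k .
\]
The function $q_l$ in \eqref{jump} is the value of $\partial_N^l(T^+-T^-)$ at $y=(\eta^-(x)+\eta^+(x))/2$. By the equivalence of norms on polynomials of one variable,
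\begin{equation}\label{jump equivalence}
\cJ_p(F)\asymp\|w^{-m}(T^+-T^-)\|_{L^p(\Omega)} .
\end{equation}

\begin{proposition}\label{prop trace}
Let $1\le p\le\infty$, $u\in\dot W^{m,p}(\Omega)$, and $F=\Tr_mu$. Then the traces $f^\pm_{(\alpha)}$ satisfy \eqref{array} with $\eta=\eta^\pm$, and
\begin{gather}
\|w^{-m}(u-T^\pm)\|_{L^p(\Omega)}\le\|\partial_N^mu\|_{L^p(\Omega)},\label{taylor}\\
\cJ_p(F)+\sum_\pm\sum_{|\alpha|=m-1}|f^\pm_{(\alpha)}|_{\sigma,p}\lesssim\|\nabla^mu\|_{L^p(\Omega)}.\label{basic trace}
\end{gather}
\end{proposition}

\begin{proof}
For a.e. $x\in G$, Taylor's formula on the vertical segment over $x$ gives
\[
|u(x,y)-T^\pm(x,y)|\le w(x)^m\fint_{\eta^-(x)}^{\eta^+(x)}|\partial_N^mu(x,t)|\,dt .
\]
This implies \eqref{taylor}, and the bound for $\cJ_p(F)$ follows from \eqref{jump equivalence}. Next let $|\alpha|=m-1$. By Lemma \ref{lem cubes}(3), the part of $|f^\pm_{(\alpha)}|_{\sigma,p}$ in which $x\in R$ is controlled by \eqref{gagliardo} on $B_R$, or by the Lipschitz bound if $p=\infty$. The bounded overlap of the $B_R$ gives \eqref{basic trace}.

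Finally, let $v_\alpha(x,s)=\partial^\alpha u(x,\eta^\pm(x)\mp s)$ for $x\in B_R$ and small $s>0$. For $|\alpha|\le m-2$ the chain rule gives $\partial_iv_\alpha=v_{\alpha+e_i}+v_{\alpha+e_N}\partial_i\eta^\pm$ on a.e. slice $s=\text{const}$. As $s\to0$, each $v_\alpha(\cdot,s)$ with $|\alpha|\le m-1$ tends to $f^\pm_{(\alpha)}$ in $L^1(B_R)$. This yields \eqref{array}.
\end{proof}

\subsection{A lifting for all $p$}

For a nonnegative sequence $c$ set
\[
\langle c\rangle_p=\Big(\sum_{Q\in\cQ}\ell_Q^N\,(c_Q/\ell_Q)^p\Big)^{1/p},\qquad\langle c\rangle_\infty=\sup_{Q\in\cQ}c_Q/\ell_Q .
\]
In particular $\langle c\rangle_1=\sum_Q|Q|c_Q$. Replacing $c_Q$ by $\sum_{Q'\sim Q}c_{Q'}$ changes $\langle c\rangle_p$ by a bounded factor. The next result reduces the lifting problem to the choice of one number per cube and per graph.

\begin{proposition}\label{prop lift}
Let $1\le p\le\infty$, let $F$ be a pair of data, and let $\lambda^\pm$ be sequences such that $\lambda^\pm_{Q_j(x)}\to f^\pm_{m-1}(x)$ for a.e. $x\in G$. Put
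\[
\varepsilon_Q^\pm=\Phi^\pm_Q(f^\pm,\lambda_Q^\pm)+\sum_{Q'\sim Q}|\lambda_Q^\pm-\lambda^\pm_{Q'}|+\mathbf 1_{\cW}(Q)\fint_Q|f^\pm_{m-1}-\lambda_Q^\pm|,
\]
and suppose that $M:=\cJ_p(F)+\langle\varepsilon^-\rangle_p+\langle\varepsilon^+\rangle_p<\infty$. Then there is $u\in C^\infty(\Omega)$, linear in $(F,\lambda^-,\lambda^+)$, such that $\|\nabla^mu\|_{L^p(\Omega)}\lesssim M$ and $\Tr_mu=F$.
\end{proposition}

\begin{proof}
\textbf{Step 1 -- A partition of unity:} Let $t^-=a(y-\eta^-(x))$, $t^+=a(\eta^+(x)-y)$, and $t=\min\{t^-,t^+\}$. These functions are Lipschitz on $\R^N$, $t^-+t^+=\sigma(x)$, and $\Omega=\{t>0\}$. The following \emph{cells} partition $\Omega$:
\[
K_R=\{x\in R,\ t>d_R\}\quad(R\in\cW),\qquad K_Q^\pm=\{x\in Q,\ d_Q<t^\pm\le2d_Q\}\quad(Q\in\cQ').
\]
A cell over the cube $Q$ has diameter $\lesssim\ell_Q$. For such a cell $K$ choose $0\le\chi_K\in C_c^\infty(\R^N)$ that equals $1$ on $K$, is supported in the $\kappa d_Q$-neighborhood of $K$, and has $|\nabla^k\chi_K|\lesssim\ell_Q^{-k}$ for $k\le m$. We take $\kappa=\kappa(a,L,N)$ so small that, on the support of $\chi_K$,
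\[
x\in\tfrac98Q,\qquad t>0.9\,d_Q,\qquad\text{and}\qquad t^\pm<2.1\,d_Q<t^\mp\ \text{ if }K=K_Q^\pm .
\]
The last condition can be met because $\sigma\ge19d_Q$ on $3Q$. It shows that the supports for cells $K_Q^+$ and $K_{Q'}^-$ never meet.

Suppose that the supports for cells over $Q$ and $Q'$ share a point. We claim that $Q\sim Q'$. If $d_{Q'}\le d_Q/4$, then $t>3.6\,d_{Q'}$ at that point, so $Q'\in\cW$. Lemma \ref{lem cubes} then gives $19d_Q\le42d_{Q'}$, a contradiction. By symmetry the side lengths differ by a factor of at most $2$. Since the cubes are dyadic and $\frac98Q$ meets $\frac98Q'$, their closures meet. This proves the claim.

Thus $\varphi_K=\chi_K/\sum_{K'}\chi_{K'}$ is a smooth, locally finite partition of unity on $\Omega$ with bounded overlap, and $|\nabla^k\varphi_K|\lesssim\ell_Q^{-k}$ for $k\le m$.

\textbf{Step 2 -- Comparing polynomials:} Let $P_Q^\pm=P^\pm_Q(f^\pm,\lambda_Q^\pm)$ be given by Lemma \ref{lem poly}(2), and set
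\[
\delta_Q=\sum_\pm\sum_{Q'\sim Q}\|P_Q^\pm-P_{Q'}^\pm\|_Q^\pm+\mathbf 1_{\cW}(Q)\,\|P_Q^+-P_Q^-\|_Q^-,\qquad\delta_Q^*=\sum_{Q'\sim Q}\delta_{Q'}.
\]
Lemma \ref{lem poly}(1) gives $\|P_Q^\pm-P_{Q'}^\pm\|_Q^\pm\lesssim\varepsilon_Q^\pm+\varepsilon_{Q'}^\pm$ for $Q\sim Q'$. Let $R\in\cW$. Since $w\asymp\ell_R$ on $R$, the norms $\|\cdot\|_R^+$ and $\|\cdot\|_R^-$ are comparable, and on $\Omega_R$ we have
\[
|P_R^\pm-T^\pm|(x,y)\lesssim\sum_{k=0}^{m-1}\ell_R^k\,|\partial_N^kP_R^\pm(x,\eta^\pm(x))-f_k^\pm(x)|.
\]
Using \eqref{norm equivalence} with $U=\Omega_R$, we find that
\[
\|P_R^+-P_R^-\|_R^-\lesssim\varepsilon_R^++\varepsilon_R^-+\ell_R\fint_{\Omega_R}w^{-m}|T^+-T^-|.
\]
H\"older's inequality and \eqref{jump equivalence} now give $\langle\delta^*\rangle_p\lesssim\langle\delta\rangle_p\lesssim M$.

\textbf{Step 3 -- The function $u$:} Assign to each cell a polynomial: $P_K=P_R^-$ if $K=K_R$, and $P_K=P_Q^\pm$ if $K=K_Q^\pm$. Define
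\[
u=\sum_K\varphi_KP_K .
\]
This is smooth in $\Omega$ and linear in $(F,\lambda^-,\lambda^+)$. On a cell $K$ over $Q$ we have $u-P_K=\sum_{K'}\varphi_{K'}(P_{K'}-P_K)$. By Step 1, each contributing cell $K'$ lies over some $Q'\sim Q$, and $K$, $K'$ do not carry opposite signs. Hence $P_{K'}-P_K$ has the form $P^\pm_{Q'}-P^\pm_Q$, up to adding or subtracting $P_R^+-P_R^-$ for one $R\in\{Q,Q'\}\cap\cW$. The Leibniz rule gives
\begin{equation}\label{pointwise}
|\partial^\alpha(u-P_K)|\lesssim\ell_Q^{\,m-1-|\alpha|}\,\delta_Q^*\quad\text{on }K,\qquad|\alpha|\le m .
\end{equation}
Since $\nabla^mP_K=0$ and $|K|\lesssim\ell_Q^N$, we conclude that $\|\nabla^mu\|_{L^p(\Omega)}\lesssim\langle\delta^*\rangle_p\lesssim M$.

\textbf{Step 4 -- The trace of $u$:} We treat the lower graph; the upper one is handled in the same way. For $R\in\cW$ we have $\sum_{Q\subset R}\ell_Q^N<\infty$, so H\"older's inequality gives $\sum_{Q\subset R}|Q|(\delta_Q^*+\varepsilon_Q^-)<\infty$. By \eqref{tonelli}, a.e. $x\in G$ has the following three properties: $\sum_j(\delta^*_{Q_j(x)}+\varepsilon^-_{Q_j(x)})<\infty$; $x$ is a Lebesgue point of $f^-$; and $\lambda^-_{Q_j(x)}\to f^-_{m-1}(x)$.

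Fix such an $x$, and write $Q_j=Q_j(x)$, $P_j=P^-_{Q_j}$, and $X=(x,\eta^-(x))$. For $|\alpha|\le m-1$ we have $|\partial^\alpha(P_{j+1}-P_j)(X)|\lesssim\ell_{Q_j}^{\,m-1-|\alpha|}\delta_{Q_j}$. So $P_j$ converges to some $P\in\cP$. As $y\downarrow\eta^-(x)$, the point $(x,y)$ lies in $K^-_{Q_j}$ with $j\to\infty$. Therefore \eqref{pointwise} gives $\partial_N^ku(x,y)\to\partial_N^kP(X)$ for $k\le m-1$.

It remains to identify these limits. First, $\partial_N^{m-1}P=\lim_j\lambda^-_{Q_j}=f^-_{m-1}(x)$. For $k\le m-2$,
\[
\fint_{3Q_j}|f_k^-(z)-\partial_N^kP_j(z,\eta^-(z))|\,dz\lesssim\ell_{Q_j}^{\,m-1-k}\varepsilon^-_{Q_j}\to0 .
\]
Since $x$ is a Lebesgue point and $P_j\to P$, it follows that $\partial_N^kP(X)=f_k^-(x)$.
\end{proof}

\subsection{The case $m\ge1$, $p>1$}

\begin{proof}[Proof of Theorem \ref{thm p}]
The first item is contained in Proposition \ref{prop trace}. For the second we work on one graph at a time. Set $\lambda_Q=\fint_Qf_{m-1}$, which is linear in $f$ and satisfies $\lambda_{Q_j(x)}\to f_{m-1}(x)$ a.e. By Proposition \ref{prop lift} it suffices to prove that $\langle\varepsilon\rangle_p\lesssim[f]_{\eta,p}$. Let
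\[
\omega_Q=\sum_{|\alpha|=m-1}\fint_{3Q}\fint_{3Q}|f_{(\alpha)}(z)-f_{(\alpha)}(x)|\,dz\,dx .
\]

Given $Q$, choose $P\in\cP$ so that all the functions $r_\alpha=f_{(\alpha)}-\partial^\alpha P(\cdot,\eta(\cdot))$, $|\alpha|\le m-1$, have mean zero on $Q$. This is a triangular system for the coefficients of $P$, which is solved from the top degree down, and it gives $\partial_N^{m-1}P=\lambda_Q$. The $r_\alpha$ satisfy \eqref{array}, so $|\nabla r_\alpha|\lesssim\sum_{i=1}^N|r_{\alpha+e_i}|$ for $|\alpha|\le m-2$. For $|\alpha|=m-1$ we have $\fint_{3Q}|r_\alpha|\lesssim\omega_Q$. Poincar\'e's inequality on $3Q$ and downward induction on $|\alpha|$ then give
\[
\fint_{3Q}|r_\alpha|\lesssim\ell_Q^{\,m-1-|\alpha|}\omega_Q\qquad(|\alpha|\le m-1).
\]
Hence $\Phi_Q(f,\lambda_Q)+\fint_{3Q}|f_{m-1}-\lambda_Q|\lesssim\omega_Q$. If $Q\sim Q'$, then averaging over the smaller cube gives $|\lambda_Q-\lambda_{Q'}|\lesssim\omega_Q+\omega_{Q'}$. So $\langle\varepsilon\rangle_p\lesssim\langle\omega\rangle_p$.

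If $x,z\in3Q$, then $|z-x|\le3d_Q<\sigma(x)$. This gives $\langle\omega\rangle_\infty\lesssim[f]_{\eta,\infty}$ at once. For $p<\infty$, Jensen's inequality yields
\[
\langle\omega\rangle_p^p\lesssim\sum_{|\alpha|=m-1}\int_G\int_{B(x,\sigma(x))}|f_{(\alpha)}(z)-f_{(\alpha)}(x)|^p\sum_{Q:\ x,z\in3Q}\ell_Q^{\,1-n-p}\,dz\,dx .
\]
The inner sum involves a bounded number of cubes of each size, and only sizes $\ell_Q\gtrsim|z-x|$. It is therefore $\lesssim|z-x|^{1-n-p}$, and so $\langle\omega\rangle_p\lesssim[f]_{\eta,p}$.
\end{proof}

\subsection{The case $m\ge1$, $p=1$}

\begin{proof}[Proof of Theorem \ref{thm trace 1}]
Proposition \ref{prop trace} bounds $\cJ_1(\Tr_mu)$ and $|f^\pm_{m-1}|_{\sigma,1}$. Fix one graph. We will construct a sequence $\mu$, depending linearly on $u$, such that
\begin{equation}\label{mu}
\sum_{R\in\cW}\int_R|f_{m-1}-\mu_R|+V(\mu)+\sum_{Q\in\cQ}|Q|\,\Phi_Q(f,\mu_Q)\lesssim\|\nabla^mu\|_{L^1(\Omega)},\qquad\mu_\infty=f_{m-1}\ \text{a.e.}
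\end{equation}
Since $|R|\,|\mu_R-\lambda_R(f)|\le\int_R|f_{m-1}-\mu_R|$, Lemma \ref{lem comparison} then gives both the remaining bound and \eqref{compatible}.

\textbf{Step 1 -- Inequalities on boxes:} Let $\Psi(x,s)=(x,\eta^-(x)+s)$ for the lower graph and $\Psi(x,s)=(x,\eta^+(x)-s)$ for the upper one. This map is bi-Lipschitz and preserves measure. For $Q\in\cQ$ put
\[
H_Q=d_Q/a,\qquad Z_Q=3Q\times(0,4H_Q),\qquad U_Q=3Q\times(H_Q,4H_Q).
\]
By Lemma \ref{lem cubes}, $\Psi(Z_Q)\subset\Omega$. Every $g\in W^{1,1}(Z_Q)$ satisfies
\begin{equation}\label{box trace}
\int_{3Q}|g(x,0)|\,dx\lesssim\int_{Z_Q}\big(\ell_Q^{-1}|g|+|\partial_sg|\big).
\end{equation}
If $g$ has mean zero on $U_Q$, then also
\begin{equation}\label{box poincare}
\int_{Z_Q}|g|\lesssim\int_{Z_Q}s\,|\nabla g|\lesssim\ell_Q\int_{Z_Q}|\nabla g|.
\end{equation}
Indeed, the integral over $U_Q$, where $s\asymp\ell_Q$, is bounded by Poincar\'e's inequality. For the rest, integrate $|g(x,s)|\le|g(x,s+H_Q)|+\int_s^{2H_Q}|\partial_sg(x,\tau)|\,d\tau$ over $3Q\times(0,H_Q)$.

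Now let
\[
I_Q=\int_{Z_Q}\frac{s}{\ell_Q}\,|\nabla^mu|\circ\Psi\,dx\,ds .
\]
A point $(x,s)$ lies in $Z_Q$ for a bounded number of cubes of each size, and only when $\ell_Q\gtrsim s$. Summing a geometric series, we obtain
\begin{equation}\label{sum I}
\sum_{Q\in\cQ}I_Q\lesssim\|\nabla^mu\|_{L^1(\Omega)} .
\end{equation}

\textbf{Step 2 -- The sequence $\mu$:} Choose $S_Q\in\cP$ so that $(\partial^\alpha(u-S_Q))\circ\Psi$ has mean zero on $U_Q$ for all $|\alpha|\le m-1$. This is again a triangular system. Set
\[
\mu_Q=\partial_N^{m-1}S_Q=\fint_{U_Q}(\partial_N^{m-1}u)\circ\Psi .
\]
We apply the weighted bound in \eqref{box poincare} to the derivatives of order $m-1$, and then the unweighted bound to those of lower order. This gives
\begin{equation}\label{remainder}
\int_{Z_Q}|\nabla^k(u-S_Q)|\circ\Psi\lesssim\ell_Q^{\,m-k}I_Q\qquad(0\le k\le m-1).
\end{equation}
For $k\le m-2$, \eqref{box trace} and \eqref{remainder} show that $\int_{3Q}|f_k-\partial_N^kS_Q(\cdot,\eta(\cdot))|\lesssim\ell_Q^{\,m-1-k}I_Q$. Hence $|Q|\,\Phi_Q(f,\mu_Q)\lesssim I_Q$. If $Q\in\cQ'$, then $U_Q\subset Z_{\hat Q}$, and so
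\[
|Q|\,|\mu_Q-\mu_{\hat Q}|\lesssim\ell_Q^{-1}\int_{Z_{\hat Q}}|\partial_N^{m-1}(u-S_{\hat Q})|\circ\Psi\lesssim I_{\hat Q}.
\]
By \eqref{sum I}, the second and third terms in \eqref{mu} obey the required bound.

\textbf{Step 3 -- The limit of $\mu$:} From \eqref{box trace} and \eqref{box poincare} with $g=(\partial_N^{m-1}u)\circ\Psi-\mu_Q$ we get
\[
\int_Q|f_{m-1}-\mu_Q|\lesssim\int_{Z_Q}|\nabla^mu|\circ\Psi .
\]
Summing over $\cW$ and using Lemma \ref{lem cubes}(3) bounds the first term in \eqref{mu}. Now sum instead over the cubes of generation $j$ in a fixed $R\in\cW$. Their boxes have bounded overlap and lie in $3R\times(0,2^{2-j}H_R)$, so $\int_R|f_{m-1}(x)-\mu_{Q_j(x)}|\,dx\to0$. Thus $\mu_\infty=f_{m-1}$ a.e., and \eqref{mu} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lift 1}]
Fix one graph, and write $h=f_{m-1}$ and $\lambda_Q=\lambda_Q(f)$. By Lemma \ref{lem cubes}(3),
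\begin{equation}\label{top oscillation}
\sum_{R\in\cW}\int_{3R}|h-\lambda_R|\le\sum_{R\in\cW}\fint_R\int_{3R}|h(z)-h(x)|\,dz\,dx\lesssim|h|_{\sigma,1}.
\end{equation}
Averaging over the smaller of two neighbors, we deduce that
\begin{equation}\label{top neighbors}
\sum_{\substack{R,R'\in\cW\\R\sim R'}}|R|\,|\lambda_R-\lambda_{R'}|\lesssim|h|_{\sigma,1}.
\end{equation}

Lemma \ref{lem comparison}(1) gives $V(\lambda)\lesssim[f]_{\eta,1}$. By \eqref{limit} and \eqref{top oscillation}, the function $g=h-\lambda_\infty$ has $\|g\|_{L^1(G)}\lesssim[f]_{\eta,1}$. By \eqref{compatible} it vanishes a.e. off $D_\eta$. Let $\nu$ be the sequence given by Lemma \ref{lem correction}, and put $\tilde\lambda=\lambda+\nu$. Then $\tilde\lambda=\lambda$ on $\cW$ and $\tilde\lambda_\infty=h$ a.e. By \eqref{Phi upper},
\[
V(\tilde\lambda)+\sum_{Q\in\cQ}|Q|\,\Phi_Q(f,\tilde\lambda_Q)\lesssim[f]_{\eta,1}+\|\nu\|_*\lesssim[f]_{\eta,1}.
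\]
This bound, Lemma \ref{lem neighbors}, \eqref{top oscillation}, and \eqref{top neighbors} show that the sequence $\varepsilon$ built from $\tilde\lambda$ in Proposition \ref{prop lift} has $\langle\varepsilon\rangle_1\lesssim[f]_{\eta,1}$. We do this on both graphs and apply that proposition.
\end{proof}

\subsection{The highest derivative and linear liftings when $p=1$}

\begin{proof}[Proof of Corollary \ref{cor normal}]
For these data $q_{m-1}=h^+-h^-$, $q_{m-2}=-\frac w2(h^++h^-)$, and $|q_l|\le w^{m-1-l}(|h^+|+|h^-|)$. So $\cJ_1(F)\asymp\|h^+\|_{L^1}+\|h^-\|_{L^1}$, and integrability of $h^\pm$ is necessary.

Now let $f=(0,\dots,0,h)$ with $h\in L^1(G)$. Lemma \ref{lem cubes}(3) gives $|h|_{\sigma,1}\lesssim\|h\|_{L^1}$. Since $\Phi_Q(f,0)=0$, Lemma \ref{lem comparison}(2) applies with $\mu=0$ and $M\le\|h\|_{L^1}$. It shows that
\begin{equation}\label{pure data}
|F|_{m,1}\lesssim\|h^+\|_{L^1}+\|h^-\|_{L^1},
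\end{equation}
and that $\lambda_{Q_j(x)}(f)\to0$ for a.e. $x\notin D_\eta$. Thus \eqref{compatible} says precisely that $h=0$ a.e. off $D_\eta$. The result follows from Theorems \ref{thm trace 1} and \ref{thm lift 1}.
\end{proof}

The sufficiency part of this argument, including \eqref{pure data}, is also valid for $m=1$.

\begin{proof}[Proof of Theorem \ref{thm linear}]
Suppose that $m\ge2$ and both Dini sets are null. Then $g=0$ and $\nu=0$ in the proof of Theorem \ref{thm lift 1}. The recursion \eqref{recursion} and the construction in Proposition \ref{prop lift} are linear, so $u$ depends linearly on $F$. The examples are provided by Proposition \ref{prop example}.

For the converse we adapt the proof of Peetre's theorem given in \cite{KW}. Suppose that $\mathcal E$ is a bounded linear right inverse and that, say, $|D_{\eta^-}|>0$. By our convention this covers $m=1$. Choose $R\in\cW$ such that $A=R\cap D_{\eta^-}$ has positive measure. For $h\in L^1(A)$, extended by zero, the pair $F_h=((0,\dots,0,h),0)$ is a trace and satisfies \eqref{pure data}. Let $\mu$ be the sequence in \eqref{mu} for $u=\mathcal EF_h$ and the lower graph. Then
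\[
\mathcal Sh=\big(|Q|(\mu_Q-\mu_{\hat Q})\big)_{Q\subsetneq R}
\]
defines a bounded linear map $\mathcal S:L^1(A)\to\ell^1$. By \eqref{limit}, $\int_R|h-\mu_R|\le\|\mathcal Sh\|_{\ell^1}$. So $\|h\|_{L^1}\le2\|\mathcal Sh\|_{\ell^1}$ whenever $\int h=0$.

By repeatedly halving $A$ we obtain pairwise orthogonal functions $h_j:A\to\{\pm1\}$ with mean zero. They converge weakly to $0$ in $L^1(A)$. Weakly convergent sequences in $\ell^1$ converge in norm by Schur's theorem, so $\|\mathcal Sh_j\|_{\ell^1}\to0$. This contradicts $\|h_j\|_{L^1}=|A|>0$.
\end{proof}

\section{Traces in the flat strip}\label{sec flat}

We use the averaged form of the Whitney--Brudnyi inequality (see \cite[Appendix]{HN}). Let $S\subset\R^n$ be a cube, $g\in L^1(S)$, and $s\in\mathbb N$. Write $e_s(g,S)$ for the distance in $L^1(S)$ from $g$ to the polynomials of degree at most $s$. Then
\begin{equation}\label{brudnyi}
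e_s(g,S)\le\frac{C(n,s)}{|S|}\iint_{\{x\in S,\ x+(s+1)z\in S\}}|\Delta_z^{s+1}g(x)|\,dx\,dz .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor flat}]
Take $L=1/2$ and $a=1$, so that $\sigma=b$. All $\beta_Q$ vanish, so every pair of data is compatible. All cubes of $\cW$ have the same side length $\ell_0\asymp b$. As $P$ ranges over $\cP$, the restrictions of $\partial_N^kP$ to a horizontal hyperplane range independently over the polynomials of degree at most $m-1-k$. Hence $\Phi_Q(f,\lambda)$ does not depend on $\lambda$, and
\[
\sum_{Q\in\cQ}|Q|\,\Phi_Q(f,\lambda_Q(f))=3^{-n}\sum_{k=0}^{m-2}\Sigma_{m-1-k}(f_k),\qquad\Sigma_s(g):=\sum_{\ell_Q\le\ell_0}\ell_Q^{-s}e_s(g,3Q).
\]
By Theorems \ref{thm trace 1} and \ref{thm lift 1}, it remains to show for $1\le s\le m-1$ that $\Sigma_s(g)\asymp\Theta(b)$, where
\[
\Theta(r)=\int_{B(0,r)}\frac{\|\Delta_z^{s+1}g\|_{L^1}}{|z|^{n+s}}\,dz .
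\]

Since $\|\Delta_{2z}^{s+1}g\|_{L^1}\le2^{s+1}\|\Delta_z^{s+1}g\|_{L^1}$, we have $\Theta(2r)\le2\Theta(r)$. So $\Theta(r)\asymp\Theta(b)$ whenever $r\asymp b$. Summing \eqref{brudnyi} over the cubes of each size gives
\[
\Sigma_s(g)\lesssim\sum_{j\ge0}(2^{-j}\ell_0)^{-n-s}\int_{|z|\le3\sqrt n\,2^{-j}\ell_0}\|\Delta_z^{s+1}g\|_{L^1}\,dz\lesssim\Theta(3\sqrt n\,\ell_0).
\]
Conversely, $\Delta_z^{s+1}$ annihilates polynomials of degree at most $s$. So for dyadic $\ell$ and $(s+1)|z|\le\ell$ we have $\|\Delta_z^{s+1}g\|_{L^1}\le2^{s+1}\sum_{\ell_Q=\ell}e_s(g,3Q)$. Integrating over the annuli $\ell/2<(s+1)|z|\le\ell$ and summing over $\ell\le\ell_0$ gives $\Theta(\ell_0/(s+1))\lesssim\Sigma_s(g)$.
\end{proof}

\section{Applications}\label{sec applications}

Theorem \ref{thm p} identifies the admissible Dirichlet data for equations of order $2m$ in $\Omega$. We record the model case, which for $p=2$ is of polyharmonic type. For $m=1$ compare \cite[Section 6]{LT}.

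\begin{theorem}
Let $\Omega$ be as in \eqref{omega}, $m\ge1$, and $1<p<\infty$. Let $F$ be a pair of data, and let $g\in L^{p'}(\Omega)$ have as many components as $\nabla^m$. There is $u\in\dot W^{m,p}(\Omega)$ with $\Tr_mu=F$ and
\begin{equation}\label{weak}
\int_\Omega\big(|\nabla^mu|^{p-2}\nabla^mu-g\big)\cdot\nabla^mv=0\qquad\text{for all }v\in\dot W^{m,p}(\Omega)\text{ with }\Tr_mv=0
\end{equation}
if and only if $|F|_{m,p}<\infty$. The solution is unique, and $\|\nabla^mu\|_{L^p}^p\lesssim|F|_{m,p}^p+\|g\|_{L^{p'}}^{p'}$.
\end{theorem}

\begin{proof}
Necessity is the first item of Theorem \ref{thm p}. For sufficiency let $u_0$ be the lifting from the second item, and let $X_0$ be the kernel of $\Tr_m$ in $\dot W^{m,p}(\Omega)$. By \eqref{taylor}, $\|w^{-m}v\|_{L^p}\le\|\nabla^mv\|_{L^p}$ for $v\in X_0$. Together with Poincar\'e's inequality, this shows that $\|\nabla^mv\|_{L^p}$ is a norm on $X_0$ that controls the norm of $W^{m,p}(\Omega_{B_R})$ for each $R\in\cW$. Traces are continuous on these spaces, so $X_0$ is complete. It is isometric to a closed subspace of an $L^p$ space, and hence reflexive.

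The functional
\[
X_0\ni v\mapsto\int_\Omega\Big(\frac1p|\nabla^m(u_0+v)|^p-g\cdot\nabla^m(u_0+v)\Big)
\]
is differentiable, strictly convex, and coercive. It therefore has exactly one critical point $v$, which is its minimizer, and \eqref{weak} is the critical point equation for $u=u_0+v$. Comparing with $v=0$ and using Young's inequality gives the estimate.
\end{proof}

\end{document}
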